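\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Fractional energies with general integrands]{Localization and homogenization of fractional energies with general integrands}
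\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the joint limit of localization ($s\uparrow1$) and periodic homogenization ($\ve\downarrow0$) for vector-valued, possibly nonconvex fractional energies with $p$-growth, $1<p<\infty$. The integrands are only measurable in the position and in the increment, and nothing is assumed about their behavior for small increments. When they have a limit profile, and also in stationary ergodic media, the limit density is the quasiconvex envelope of $\theta\A^*+(1-\theta)\bar\A$, where $\theta=\lim\ve^{p(1-s)}$ and $\A^*$, $\bar\A$ are the homogenized and the averaged densities. In general this is not a convex combination of the two extreme limits. For the weighted Gagliardo seminorms of Fern\'andez Bonder and Salort we replace their rate condition by a necessary and sufficient one, which answers their question. For $p=1$ we find the limit for every kernel, and show that the convex combination holds for continuous profiles but can fail for measurable ones.
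\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bourgain, Brezis and Mironescu \cite{BBM}, the rescaled Gagliardo energy $(1-s)[u]_{s,p}^p$ tends to a multiple of $\int|\nabla u|^p$ as $s\uparrow1$, and Ponce \cite{Ponce} showed that this is also a $\Gamma$-limit. If the energy carries a coefficient oscillating at a scale $\ve\downarrow0$, this localization competes with homogenization. Fern\'andez Bonder and Salort \cite{FBS} have recently described the outcome for
\begin{equation}\label{intro.m}
(1-s)\iint_{\R^n\times\R^n}m\Big(\frac x\ve,h\Big)\frac{|u(x+h)-u(x)|^p}{|h|^{n+sp}}\,dx\,dh,\qquad1<p<\infty,
\end{equation}
where $m(y,h)$ is periodic in $y$, with cell $Q=(0,1)^n$, and lies between two positive constants. (We have changed $h$ into $-h$.) They assume that $m$ has a profile $a$ with
\begin{equation}\label{H3}\tag{$H_3$}
|m(y,r\omega)-a(y,\omega)|\le C_0r\qquad\text{for all }y\in\R^n,\ \omega\in\Sn,\ 0<r<1,
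\end{equation}
and prove that, if $\ve^{p(1-s)}\to\theta$, the $\Gamma$-limit is local with density
\begin{equation}\label{intro.comb}
\theta\,\A^*+(1-\theta)\,\bar\A .
\end{equation}
Here $\A^*$ and $\bar\A$ are the homogenization and the average of $\A(y,\xi)=\frac1p\int_{\Sn}a(y,\omega)|\xi\cdot\omega|^pd\Hn$. They ask whether \eqref{H3} can be replaced by
\begin{equation}\label{K}\tag{$K$}
\operatorname*{ess\,lim}_{r\to0}\int_Q\int_{\Sn}|m(y,r\omega)-a(y,\omega)|\,d\Hn\,dy=0,
\end{equation}
and they leave open the cases of random coefficients and of coefficients oscillating in both variables. Braides, Mannella and Schiavoni Piazza \cite{BMS}, who obtained a formula of the type \eqref{intro.comb} for $p=2$, expect the convex combination to persist for general periodic integrands.

We treat these questions for the energies
\begin{equation}\label{intro.f}
(1-s)\int_\Omega\int_{\Omega-x}f\Big(\frac x\ve,h,\frac{u(x+h)-u(x)}{|h|}\Big)\frac{dh\,dx}{|h|^{n-p(1-s)}},\qquad u\colon\Omega\to\R^d .
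\end{equation}
The integrand $f(y,h,z)$ satisfies the usual growth and local Lipschitz bounds in $z$. It is measurable in $(y,h)$, need not be convex in $z$, and may depend on $\ve$ and $s$.

\medskip
\noindent\textbf{The joint limit.} Theorem \ref{teo.main} describes all the $\Gamma$-limits of \eqref{intro.f} for periodic integrands and $1<p<\infty$, with no further hypothesis. The increments $|h|<\ve$ produce a density through a cell problem. The averaged densities of the larger increments are then added in order of increasing scale, and the quasiconvex envelope $\QQ$ is taken after each addition. If $f$ has a profile the procedure gives
\begin{equation}\label{intro.Q}
\QQ\big(\theta\,\A^*+(1-\theta)\,\bar\A\big),
\end{equation}
and this also holds almost surely in stationary ergodic media (Theorem \ref{teo.perfil}). Thus the expectation of \cite{BMS} is correct for convex integrands. It is false in general: in Example \ref{ej.noconv} the density \eqref{intro.Q} is not affine in $\theta$.

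\medskip
\noindent\textbf{Kernels.} For \eqref{intro.m} we find the exact hypothesis (Theorem \ref{teo.iff}). Assume only that, for $\ve=1$, the energy densities of affine functions converge weakly as $s\uparrow1$; this serves to define $\A$. Then \eqref{intro.comb} holds in all regimes if and only if it holds in the single regime $\ve=1-s$, and if and only if the nonlocal cell problems of the kernel converge to $\A^*$. This is so whenever the energies with $\ve=1$ $\Gamma$-converge to the same limit $\int_Q\A(x,\nabla u)$. It is also so under \eqref{K}, which answers the question of \cite{FBS}. For $p=1$ we compute the limit for every kernel (Theorem \ref{teo.uno}). Formula \eqref{intro.comb} survives for continuous profiles, but \eqref{H3} alone no longer implies it (Example \ref{ej.uno}).

\medskip
\noindent\textbf{Related results.} That the two iterated limits of \eqref{intro.m} differ was noticed in \cite{FBS0}. The first joint limit, for $p=2$ and $1-s\ll\ve^2$, is due to Braides, Brusca and Donati \cite{BBD}. The closest works are \cite{FBS} and \cite{BMS}. The latter treats $p=2$ and continuous coefficients $b(\frac x\ve,\frac{x'}\ve)$ on bounded domains; see also the survey \cite{BMPS}. The joint limit theorems of both papers are special cases of ours (Theorem \ref{teo.iff} and Example \ref{ej.dos}). For convolution kernels, which concentrate at one scale, general integrands are studied in \cite{AABPT,Brusca}. Nonlocal energies on partitions are studied in \cite{AFL}, where homogenization is carried out when the period is comparable to the range of interaction.

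\medskip
\noindent\textbf{The approach.} We split the increments at $|h|=\ve$, as in \cite{BMS,FBS}. We also use the observation of \cite[Lemma 2.2]{FBS} that mollifying below a band of scales changes the energy of the band by a vanishing amount. Those papers then rely on convexity, which we replace by two steps. First, a Lipschitz truncation in the manner of Acerbi and Fusco \cite{AF} reduces the lower bound to equi-Lipschitz sequences. Second, a Lipschitz function is almost affine at all but boundedly many dyadic scales; this is a square function estimate of the kind found in \cite{Dor}. Each dyadic scale has weight $O(1-s)$, so the energy becomes a sum of local energies of mollifications of $u$, and these can be compared by quasiconvexity. Theorem \ref{teo.iff} uses in addition Karamata's polynomial argument \cite{Kar}. For $p=1$ we argue by duality, following the idea of \cite{FBS}.

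\medskip
\noindent\textbf{Organization.} The notation and the basic estimates are in Section \ref{sec.tools}. The general theorem is proved in Section \ref{sec.joint}. Section \ref{sec.ident} identifies the limit and gives examples, and Section \ref{sec.com} discusses what is not covered.

\section{Setting and tools}\label{sec.tools}

\subsection{Integrands and energies}
Let $n,d\ge1$, $1\le p<\infty$ and $Q_L=(0,L)^n$. The set $\Omega$ is either a bounded Lipschitz open set or $\R^n$. We fix $s_k\in[\frac12,1)$ with $s_k\to1$, and $\ve_k\in(0,1]$; in this section $\ve_k=1$ is allowed. We write $a_k\ll b_k$ if $a_k/b_k\to0$, and $\ell_\xi(x)=\xi x$ for $\xi\in\R^{d\times n}$. The integrands $f_k\colon\R^n\times\R^n\times\R^d\to[0,\infty)$ are measurable in $(y,h)$ and satisfy
\begin{equation}\label{H}\tag{$H$}
\begin{gathered}
\alpha|z|^p-\kappa\le f_k(y,h,z)\le\beta|z|^p+\kappa,\\
|f_k(y,h,z)-f_k(y,h,z')|\le\beta(1+|z|+|z'|)^{p-1}|z-z'|,
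\end{gathered}
\end{equation}
with $\alpha,\beta>0$ and $\kappa\ge0$, and with $\kappa=0$ if $\Omega=\R^n$. Set
$$
D_hu(x)=\frac{u(x+h)-u(x)}{|h|},\qquad d\nu_s=\frac{(1-s)\,dh}{|h|^{n-p(1-s)}},\qquad\nu_k=\nu_{s_k},
$$
$$
\E_k(u)=\int_\Omega\int_{\Omega-x}f_k\Big(\frac x{\ve_k},h,D_hu(x)\Big)d\nu_k(h)\,dx .
$$
We measure the length of $h$ by $t=|h|^{p(1-s_k)}$ and put $\omega=h/|h|$. Then
$$
|h|=r_k(t):=t^{1/(p(1-s_k))},\qquad d\nu_k=\tfrac1p\,dt\,d\Hn(\omega),\qquad r_k(t)\ll r_k(t')\ \text{ if }t<t' .
$$
For an interval $I\subset(0,1)$ let $S_k(I)=\{h\colon t\in I\}$. For $U$ bounded and $u$ defined on $\R^n$ let
$$
\E_k(u;U,I)=\int_U\int_{S_k(I)}f_k\Big(\frac x{\ve_k},h,D_hu\Big)d\nu_k\,dx,\qquad
\A_k^I(y,\xi)=\int_{S_k(I)}f_k(y,h,\xi\omega)\,d\nu_k .
$$
We abbreviate $\E_k(u;U)=\E_k(u;U,(0,1))$ and $N_k(u)=\int_{B_1}\|D_hu\|_p^p\,d\nu_k$.

Two facts are used throughout. First,
\begin{equation}\label{tail}
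\int_{\{|h|>\rho\}}\|D_hu\|_p^p\,d\nu_k\le C(1-s_k)\,\rho^{-s_kp}\,\|u\|_p^p .
\end{equation}
Second, by \eqref{H} and H\"older's inequality, $\E_k(u_k;U,I_k)-\E_k(v_k;U,I_k)\to0$ whenever $D_hu_k$ is bounded and $D_h(u_k-v_k)$ tends to zero in $L^p(U\times S_k(I_k),dx\,d\nu_k)$.

In the rest of this section functions are either supported in a fixed ball of $\R^n$ or $Q$-periodic. In the periodic case $U=Q$, norms and measures refer to $Q$, and Fourier series replace Fourier transforms.

\subsection{Mollification and truncation}

\begin{lema}[Mollification]\label{lema.moll}
Let $e_k(u,t)=r_k(t)^{-p}\sup_{|h|\le r_k(t)}\|u(\cdot+h)-u\|_p^p$, and let $v$ be a standard mollification of $u$ at scale $r_k(t)$. Then
\begin{equation}\label{moll}
\int_0^1e_k(u,t)\,dt\le CN_k(u),\qquad\|u-v\|_p^p\le r_k(t)^pe_k(u,t),\qquad\|\nabla v\|_p^p\le Ce_k(u,t).
\end{equation}
Moreover:
\begin{enumerate}
\item if $\|u_k\|_p+N_k(u_k)$ is bounded, then $\{u_k\}$ is precompact in $L^p$, with limit points in $W^{1,p}$ (in $BV$ if $p=1$);
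\item $\|u\|_p^p\le CL^pN_k(u)$ if $u$ vanishes outside $Q_L$, $L\ge1$, and $\|u\|_p^p\le CN_k(u)$ if $u$ is periodic with zero mean.
\end{enumerate}
\end{lema}

\begin{proof}
If $|h|\le r$ and $z\in B_{r/2}(h/2)$, both $z$ and $h-z$ lie in $B_r$. Writing $h=z+(h-z)$ and averaging in $z$ gives
$$
\sup_{|h|\le r}\|u(\cdot+h)-u\|_p^p\le Cr^{-n}\int_{B_r}\|u(\cdot+z)-u\|_p^p\,dz .
$$
Multiply by $p(1-s_k)r^{-s_kp-1}$ and integrate over $0<r<1$. Fubini's theorem yields the first inequality in \eqref{moll}. The other two follow from Minkowski's inequality, since the gradient of the mollifier has zero mean. For (1) and (2), choose $t<\frac12$ with $e_k(u,t)\le CN_k(u)$, note that $r_k(\frac12)\to0$, and apply Rellich's theorem or Poincar\'e's inequality to $v$.
\end{proof}

\begin{lema}[Truncation]\label{lema.trunc}
Let $p>1$, $u_k\to u$ in $L^p$ and $\sup_kN_k(u_k)<\infty$. Fix $\xi$, a bounded set $U$ and $\eta>0$. Along a subsequence there are equi-Lipschitz functions $w_k$, supported in a fixed ball or periodic as the $u_k$ are, which converge uniformly to some $w$ and satisfy
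$$
|\{w\ne u\}|\le\eta,\qquad\E_k(\ell_\xi+w_k;U)\le\E_k(\ell_\xi+u_k;U)+\eta .
$$
\end{lema}

\begin{proof}
It suffices to obtain the error $C\eta+o(1)$ with $C$ independent of $\eta<1$.

\emph{Step 1: mollification.} By \eqref{moll} and Fatou's lemma, $\liminf_ke_k(u_k,\cdot)$ is integrable on $(0,1)$. Since $1/t$ is not, there are $t_0<\eta$ and a subsequence with $t_0e_k(u_k,t_0)<\eta$. Let $v_k$ be the mollification of $u_k$ at scale $r_k(t_0)$. It is bounded in $W^{1,p}$ and tends to $u$ in $L^p$, and
$$
\E_k(\ell_\xi+v_k;U,(0,t_0))\le Ct_0\big(1+\|\nabla v_k\|_p^p\big)\le C\eta .
$$
By \eqref{tail} and \eqref{moll}, the integral of $\|D_h(u_k-v_k)\|_p^p$ over $\{|h|>r_k(t_0)\}$ is at most $C(1-s_k)\eta$. Hence $\E_k(\ell_\xi+v_k;U)\le\E_k(\ell_\xi+u_k;U)+C\eta+o(1)$.

\emph{Step 2: truncation.} The maximal functions $G_k$ of $|v_k|+|\nabla v_k|$ are bounded in $L^p$, and
$$
|v_k(x)-v_k(x')|\le C|x-x'|\big(G_k(x)+G_k(x')\big).
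$$
By Fatou's lemma $\int_0^\infty\lambda^{p-1}\liminf_k|\{G_k>\lambda\}|\,d\lambda<\infty$. So there are arbitrarily large $\lambda\ge1$ such that, along a subsequence, $E_k=\{G_k>\lambda\}$ satisfies $\lambda^p|E_k|<\eta$. Let $w_k$ be the componentwise McShane extension of $v_k$ from the complement of $E_k$. It is $C\lambda$-Lipschitz, and it is periodic if $v_k$ is. In the other case $E_k$ lies in a fixed ball when $\lambda$ is large, and so does $\supp w_k$.

For each $h$ we have $D_hw_k=D_hv_k$ outside a set of measure $2|E_k|$. Therefore replacing $v_k$ by $w_k$ raises the energy by at most $C\lambda^p|E_k|\le C\eta$. A subsequence of $w_k$ converges uniformly to some $w$, and $|\{w\ne u\}|\le\limsup_k|E_k|\le\eta$.
\end{proof}

\subsection{Bands of scales}
We call $w$ $M$-Lipschitz if $\|\nabla w\|_\infty\le M$. For $r\ge0$ define $w^r$ by $\widehat{w^r}(\zeta)=e^{-r^2|\zeta|^2}\widehat w(\zeta)$. If $w$ is $M$-Lipschitz, so is $w^r$, and $\|w-w^r\|_\infty\le CMr$, $\|D^2w^r\|_\infty\le CM/r$. The distance of $w$ from being affine at scale $r$ is measured by
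$$
\gamma(w,r)^2=\int\min\Big\{r|\zeta|,\frac1{r|\zeta|}\Big\}^2\,|\widehat{\nabla w}(\zeta)|^2\,d\zeta .
$$
Plancherel's theorem, together with $dt\le p(1-s_k)\,dr/r$, gives
\begin{gather}
\|w-w^r\|_2\le Cr\,\gamma(w,r),\qquad\|D^2w^r\|_2\le Cr^{-1}\gamma(w,r),\label{flat}\\
\sum_{i\in\Z}\gamma(w,2^ir)^2\le C\|\nabla w\|_2^2,\qquad\int_0^1\gamma(w,r_k(t))^2\,dt\le C(1-s_k)\|\nabla w\|_2^2 .\label{square}
\end{gather}
For a partition $P=\{t_0<\dots<t_N\}$ we write $I_i=(t_{i-1},t_i)$ and $|P|=\max_i|I_i|$.

\begin{lema}[Reduction to local energies]\label{lema.band}
If $w$ is $M$-Lipschitz and $P\subset[0,1]$, then
$$
\Big|\E_k(\ell_\xi+w;U,(t_0,t_N))-\sum_{i=1}^N\int_U\A_k^{I_i}\Big(\frac x{\ve_k},\xi+\nabla w^{r_k(t_i)}\Big)dx\Big|\le C\big(|P|+1-s_k\big)^{1/2},
$$
where $C$ depends only on $n,d,p,M,\xi,U$, the fixed ball and the constants in \eqref{H}.
\end{lema}

\begin{proof}
By \eqref{flat},
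$$
\|D_{r\omega}w-\nabla w^r\omega\|_2\le\frac2r\|w-w^r\|_2+r\|D^2w^r\|_2\le C\gamma(w,r).
$$
For $t\in I_i$,
$$
\|\nabla w^{r_k(t)}-\nabla w^{r_k(t_i)}\|_2^2\le C\int\Big(e^{-r_k(t_{i-1})^2|\zeta|^2}-e^{-r_k(t_i)^2|\zeta|^2}\Big)|\widehat{\nabla w}|^2\,d\zeta ,
$$
and the right-hand sides telescope when summed over $i$. With \eqref{square} we get, for every $\omega$,
$$
\sum_i\int_{I_i}\|D_{r_k(t)\omega}w-\nabla w^{r_k(t_i)}\omega\|_2^2\,dt\le C\big(|P|+1-s_k\big)\|\nabla w\|_2^2 .
$$
The $f_k$ are equi-Lipschitz on bounded sets of $z$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lema}[Almost affine cubes]\label{lema.cubos}
Let $w$ be $M$-Lipschitz with compact support, $0\le\rho'\le\rho$ and $0<\delta<\frac18$. Take a grid of cubes $T$ of side $\rho>0$, and let $\xi_T$ be the mean of $\nabla w^\rho$ on $T$. Then
$$
\sum_T\int_T|\nabla w^\rho-\xi_T|^2\,dx\le C\gamma(w,\rho)^2 .
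$$
Moreover, except for cubes of total measure at most $C_{M,\delta}\,\gamma(w,\rho)^2$, every $T$ is \emph{regular} in the following sense. There is a $C(1+M)$-Lipschitz function $\phi_T$, supported in $T$ at distance at least $\delta\rho$ from $\partial T$, such that $w^{\rho'}-\ell_{\xi_T}-\phi_T$ is constant on $\{x\in T\colon\operatorname{dist}(x,\partial T)\ge2\delta\rho\}$. The constant $C$ does not depend on $\delta$.
\end{lema}

\begin{proof}
The first estimate follows from Poincar\'e's inequality and \eqref{flat}. Let $c_T$ be the mean of $w^\rho-\ell_{\xi_T}$ on $T$, and let $\psi_T=w^{\rho'}-\ell_{\xi_T}-c_T$. Since $\|w^{\rho'}-w^\rho\|_2\le\|w-w^\rho\|_2$, Poincar\'e's inequality and \eqref{flat} also give $\sum_T\int_T|\psi_T|^2\le C\rho^2\gamma(w,\rho)^2$. The function $\psi_T$ is $2M$-Lipschitz. So if $|\psi_T|>\delta\rho$ somewhere in $T$, then $\int_T|\psi_T|^2\ge c_{M,\delta}\,\rho^2|T|$. These are the exceptional cubes. In the others take $\phi_T=\chi_T\psi_T$, where $\chi_T$ is a cut-off function with $|\nabla\chi_T|\le C/(\delta\rho)$.
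\end{proof}

\subsection{Densities}
We recall some classical facts \cite{AF,Dac}. Piecewise affine functions are always continuous and have finitely many pieces. Let $G$ be continuous on $\R^{d\times n}$, with $0\le G\le C(1+|\xi|^p)$. Its quasiconvex envelope $\QQ G(\xi)$ is the infimum of $\int_QG(\xi+\nabla\psi)$ over piecewise affine $\psi$ with compact support in $Q$. For $n=1$ or $d=1$ it is the convex envelope. The function $\QQ G$ is locally Lipschitz, with bounds depending only on $C$, $n$, $d$ and $p$. By Morrey's theorem, $\int_U\QQ G(\nabla w)$ is lower semicontinuous along uniformly convergent equi-Lipschitz sequences.

If $p>1$ and $\A(y,\xi)\ge0$ is a Carath\'eodory function with bounds as in \eqref{H}, the same semicontinuity holds for $\int_U\QQ\A(y,\nabla w)$. Moreover, by the relaxation theorem, the integrals of $\A$ and of $\QQ\A$ over a cube have the same infimum on $\ell_\xi+W^{1,p}_0$.

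\begin{lema}[Coarsening]\label{lema.coarse}
Let $G\ge0$ be finite and quasiconvex, and let $U$ be bounded and open with $|\partial U|=0$. Let $w_k$ be equi-Lipschitz with compact support. If $0\le\rho_k'\le\rho_k\to0$ and $\gamma(w_k,\rho_k)\to0$, then
$$
\int_UG(\nabla w_k^{\rho_k'})\,dx\ge\int_UG(\nabla w_k^{\rho_k})\,dx-o(1).
$$
\end{lema}

\begin{proof}
Apply Lemma \ref{lema.cubos} with $\delta$ fixed. On a regular cube,
$$
|T|\,G(\xi_T)\le\int_TG(\xi_T+\nabla\phi_T)\le\int_TG(\nabla w_k^{\rho_k'})+C\delta|T| ,
$$
with $C$ independent of $\delta$. The regular cubes contained in $U$ cover $U$ up to measure $o(1)$, and the sum of $|T|G(\xi_T)$ over them is $\int_UG(\nabla w_k^{\rho_k})+o(1)$. Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\section{The joint limit}\label{sec.joint}

\subsection{Setting and statements}
From now on we assume \eqref{H} and
\begin{equation}\label{theta}
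\ve_k\to0,\qquad s_k\to1,\qquad\theta_k:=\ve_k^{p(1-s_k)}\to\theta\in[0,1].
\end{equation}
Note that $\ve_k=r_k(\theta_k)$. Define $\tE_k$ and $\tA_k^I$ as before, with period $1$ and integrand $f_k(y,\ve_kh,z)$. If $u(x)=\ve_kv(x/\ve_k)$, a change of variables gives
\begin{equation}\label{scal}
\E_k(u;\ve_kU,(0,\theta_k))=\theta_k\,\ve_k^n\,\tE_k(v;U),\qquad\tA_k^I=\theta_k^{-1}\A_k^{\theta_kI}.
\end{equation}
For $j\in\Z^n$ and integers $L\ge3$ let $Q_L'=(1,L-1)^n$ and
\begin{align*}
W_k^L(j,\xi)&=\frac{\theta_k}{L^n}\inf\big\{\tE_k(\ell_\xi+\phi;j+Q_L)\colon\phi\in W^{1,p}_0(j+Q_L';\R^d)\big\},\\
\B_k^{L,I}(j,\xi)&=\frac1{L^n}\int_{j+Q_L}\A_k^I(y,\xi)\,dy ,
\end{align*}
where $\phi$ is extended by zero. We say that an array $X_k^L(j)$ \emph{converges in mean} to a number $X$ if
$$
\lim_{L\to\infty}\limsup_{k\to\infty}\ \ve_k^n\sum_{|j|\le R/\ve_k}|X_k^L(j)-X|=0\qquad\text{for every }R>0 .
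$$
Periodicity will be used only through the following two properties:
\begin{enumerate}
\item[(C1)] for every $\xi$, $W_k^L(\cdot,\xi)$ converges in mean to some $W(\xi)$;
\item[(C2)] for every $\xi$ and every interval $I\subset(\theta,1)$, $\B_k^{L,I}(\cdot,\xi)$ converges in mean to some $\B^I(\xi)$.
\end{enumerate}
Given a partition $P=\{\theta=t_0<\dots<t_N=1\}$, set
\begin{equation}\label{V}
V_0=\QQ W,\qquad V_i=\QQ\big(V_{i-1}+\B^{I_i}\big),\qquad V_P=V_N,\qquad V=\inf_PV_P .
\end{equation}
If $\theta=1$, then $N=0$ and $V=\QQ W$. Let $\E(u)=\int_\Omega V(\nabla u)\,dx$ for $u\in W^{1,p}(\Omega;\R^d)$, and $\E(u)=+\infty$ otherwise.

\begin{thm}\label{teo.main}
Let $1<p<\infty$, and assume \eqref{H} and \eqref{theta}. If the $f_k$ are $Q$-periodic in $y$, then {\rm(C1)} and {\rm(C2)} hold along a subsequence. Whenever {\rm(C1)} and {\rm(C2)} hold, with or without periodicity, we have:
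\begin{enumerate}
\item (Compactness) a sequence with $\sup_k\big(\|u_k\|_{L^p(\Omega)}+\E_k(u_k)\big)<\infty$ is precompact in $L^p_{\rm loc}(\Omega)$, and its limit points lie in $W^{1,p}(\Omega)$;
\item (Liminf) if $u_k$ is bounded in $L^p(\Omega)$ and tends to $u$ in $L^p_{\rm loc}(\Omega)$, then $\E(u)\le\liminf_k\E_k(u_k)$;
\item (Limsup) every $u\in W^{1,p}(\Omega)$ is the limit in $L^p(\Omega)$ of a sequence with $\limsup_k\E_k(u_k)\le\E(u)$. If $\Omega=\R^n$ and $u$ vanishes outside a bounded Lipschitz open set, the $u_k$ may be chosen with compact support in that set.
\end{enumerate}
In particular $\E_k$ $\Gamma$-converges to $\E$ in $L^p(\Omega)$.
\end{thm}

Formula \eqref{V} simplifies in two cases. For periodic integrands put
\begin{equation}\label{Fk}
W_k(\xi)=\theta_k\inf_{w\in W^{1,p}_{\rm per}(Q)}\tE_k(\ell_\xi+w;Q),\qquad F_k(\xi)=W_k(\xi)+\int_Q\A_k^{(\theta_k,1)}(y,\xi)\,dy .
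\end{equation}

\begin{cor}\label{cor.main}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] If {\rm(C1)} and {\rm(C2)} hold with $\B^I=|I|\,\B$, then $V=\QQ\big(\QQ W+(1-\theta)\B\big)$.
\item[(ii)] Let the $f_k$ be periodic in $y$ and convex in $z$. If $F_k$ converges pointwise, the conclusions of Theorem \ref{teo.main} hold for the whole sequence, with $V=\lim_kF_k$. Conversely, if $\Omega$ is bounded and $\E_k$ $\Gamma$-converges, then $F_k$ converges.
\end{enumerate}
\end{cor}

We record some consequences of the definitions, valid for all $p\ge1$. A competitor $\phi$ for $W_k^L(j,\xi)$ which is no worse than $\phi=0$ satisfies
\begin{equation}\label{comp}
N_k(\phi)\le CL^n(1+|\xi|^p).
\end{equation}
By H\"older's inequality it follows that $W_k^L(j,\cdot)$ is Lipschitz on bounded sets, uniformly in $k,L,j$. The same is true of $\B_k^{L,I}(j,\cdot)$. So in (C1) and (C2) we may insert $\sup_{|\xi|\le M}$ inside the sums.

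Now average over the $L^n$ classes of $\Z^n$ modulo $L$. Given $M$, $\delta>0$ and a bounded set $U$, for every large $L$ and all $k\ge k(L)$ we find a grid of cubes $T=\ve_k(j_T+Q_L)$ with
\begin{equation}\label{grid}
\sum_{T\subset U}|T|\sup_{|\xi|\le M}|W_k^L(j_T,\xi)-W(\xi)|\le\delta .
\end{equation}
The same holds for $\B_k^{L,I}$ and $\B^I$.

Since $D_h\phi$ has zero mean on $j+Q_L$ for $|h|<1$, Jensen's inequality shows that $W$ lies between $\theta(c|\xi|^p-C\kappa)$ and $C\theta(|\xi|^p+\kappa)$. The density $\B^I$ obeys the same bounds with $|I|$ in place of $\theta$. Hence $V$ is locally Lipschitz, nonnegative, and
\begin{equation}\label{growth}
c|\xi|^p-C\kappa\le V(\xi)\le C(|\xi|^p+\kappa).
\end{equation}
Finally, $\B^I$ is additive in $I$, so $V_P$ does not increase when $P$ is refined.

In the next three subsections we assume (C1) and (C2), and $U$ is a bounded open set with $|\partial U|=0$.

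\subsection{The lower bound from the small scales}

\begin{prop}\label{prop.micro}
Let $w_k$ be $M$-Lipschitz and supported in a fixed ball, and let $\eta>0$. There are $L$ and a subsequence such that
$$
\E_k(w_k;U,(0,\theta_k))\ge\int_UW(\nabla w_k^{L\ve_k})\,dx-\eta .
$$
\end{prop}

\begin{proof}
Fix $\delta\in(0,\frac18)$. By \eqref{square} and Fatou's lemma, $\liminf_k\gamma(w_k,2^i\ve_k)\to0$ as $i\to\infty$. So we can choose $L=2^i\ge1/\delta$ and a subsequence such that \eqref{grid} holds and $\gamma_k=\gamma(w_k,L\ve_k)$ satisfies $\gamma_k+C_{M,\delta}\gamma_k^2\le\delta$. Apply Lemma \ref{lema.cubos} to this grid, with $\rho=L\ve_k$ and $\rho'=0$.

Let $T$ be regular. Since $\delta\rho\ge\ve_k$, the rescaling of $\phi_T$ is admissible for $W_k^L(j_T,\xi_T)$. If $|h|<\ve_k$ and $x\in T$ is at distance at least $3\delta\rho$ from $\partial T$, then $D_h(\ell_{\xi_T}+\phi_T)(x)=D_hw_k(x)$. On the rest of $T$ the integrand is bounded independently of $\delta$. By \eqref{scal},
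$$
|T|\,W_k^L(j_T,\xi_T)\le\E_k(w_k;T,(0,\theta_k))+C\delta|T| .
$$
Sum over the regular cubes in $U$, which cover $U$ up to measure $\delta+o(1)$. By \eqref{grid} and the first estimate of Lemma \ref{lema.cubos}, the left-hand sides add up to at least $\int_UW(\nabla w_k^\rho)-C\delta-o(1)$. It remains to take $\delta$ small.
\end{proof}

\subsection{The lower bound from the large scales}

\begin{lema}[Averaging]\label{lema.prom}
Let $g_k\colon\R^n\to\R^{d\times n}$ be uniformly bounded. Assume that, for every $L$, the essential oscillation of $g_k$ on $B_{L\ve_k}(x)$ tends to $0$ in measure for $x\in U$. Then, for every interval $I\subset(\theta,1)$,
$$
\int_U\A_k^I\Big(\frac x{\ve_k},g_k\Big)dx-\int_U\B^I(g_k)\,dx\to0 .
$$
\end{lema}

\begin{proof}
Fix $\delta$, and choose $L$ and the grid as in \eqref{grid} for $\B_k^{L,I}$. Replace $g_k$ by its mean on each cube contained in $U$, and discard the rest of $U$. This changes both integrals by $o(1)$, and the resulting integrals differ by at most $\delta$.
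\end{proof}

\begin{prop}\label{prop.macro}
Let $w_k$ be equi-Lipschitz and supported in a fixed ball, with $w_k\to w$ uniformly. Then $\liminf_k\E_k(w_k;U)\ge\int_UV(\nabla w)\,dx$.
\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$ and pass to a subsequence realizing the lower limit. We may assume that Proposition \ref{prop.micro} holds and, by \eqref{square}, that $\gamma(w_k,r_k(t))\to0$ for a.e.\ $t\in(0,1)$. If $\theta=1$, we conclude from $W\ge\QQ W=V$ and Morrey's theorem.

Let $\theta<1$. Choose a partition $P$ of $[\theta,1]$ with $N\ge2$, $|P|\le\eta$ and $\gamma(w_k,r_k(t_i))\to0$ for $0<i<N$. Set
$$
g_{k,0}=\nabla w_k^{L\ve_k},\qquad g_{k,i}=\nabla w_k^{r_k(t_i)}\quad(0<i<N).
$$
For $i\ge1$ the Lipschitz constant of $g_{k,i}$ is at most $C/r_k(t_i)\ll1/\ve_k$, so Lemma \ref{lema.prom} applies to it. The band between $\theta_k$ and $\theta$ contributes $o(1)$, and we drop the band $I_N$. Proposition \ref{prop.micro} and Lemmas \ref{lema.band} and \ref{lema.prom} give
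$$
\E_k(w_k;U)\ge\int_UV_0(g_{k,0})\,dx+\sum_{i=1}^{N-1}\int_U\B^{I_i}(g_{k,i})\,dx-C\sqrt\eta-o(1).
$$
Each $V_{i-1}$ is quasiconvex. By Lemma \ref{lema.coarse}, for $0<i<N$,
$$
\int_U\big(V_{i-1}(g_{k,i-1})+\B^{I_i}(g_{k,i})\big)\ge\int_U\big(V_{i-1}+\B^{I_i}\big)(g_{k,i})-o(1)\ge\int_UV_i(g_{k,i})-o(1).
$$
Iterating, $\E_k(w_k;U)\ge\int_UV_{N-1}(g_{k,N-1})-C\sqrt\eta-o(1)$. Since $r_k(t_{N-1})\to0$, Morrey's theorem bounds the lower limit of this integral from below by $\int_UV_{N-1}(\nabla w)$. Finally, $V\le V_{N-1}+\B^{I_N}\le V_{N-1}+C\eta$ on bounded sets. Let $\eta\to0$.
\end{proof}

\subsection{The upper bound}

\begin{prop}[Recovery sequence]\label{prop.rec}
Let $1\le p<\infty$, let $u$ be piecewise affine with compact support in $\R^n$, and let $\eta>0$. There are $u_k\to u$ in $L^p(\R^n)$ such that $\limsup_k\E_k(u_k)\le\int_\Omega V(\nabla u)\,dx+\eta$. If $\kappa=0$, then $\supp u_k\subset\supp u$.
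\end{prop}

\begin{proof}
Let $U=\Omega$ if $\Omega$ is bounded. Otherwise let $U$ be a ball containing the $1$-neighborhood of $\supp u$. Since $\nabla u$ takes finitely many values, a common refinement gives a partition $P$ with $\int_UV_P(\nabla u)\le\int_UV(\nabla u)+\eta/2$. Put $V_{-1}=W$ and $\B^{I_0}=0$, so that the recursion in \eqref{V} also holds for $i=0$. Define
$$
\rho_{k,0}=\ve_k\min\{(1-s_k)^{-1},\ve_k^{-1/2}\},\qquad\rho_{k,i}=r_k(t_i)\ \ (0<i<N),\qquad\rho_{k,N}=1-s_k\ \ (\text{if }N\ge1).
$$
Then $\rho_{k,i}^{p(1-s_k)}\to t_i$ and $\ve_k\ll\rho_{k,0}\ll\dots\ll\rho_{k,N}\ll1$. Also $\rho_{k,i-1}\ll r_k(t)\ll\rho_{k,i}$ for $t\in I_i$. Fix $\delta\in(0,1)$.

\emph{Step 1: oscillations above the period.} Set $u_{k,N+1}=u$ and define $u_{k,N},\dots,u_{k,0}$ in turn. Suppose that $\nabla u_{k,i+1}$ takes values in a finite set independent of $k$. For each $\xi$ in this set fix a piecewise affine $\psi_{i,\xi}$, compactly supported in $Q$, with
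$$
\int_Q\big(V_{i-1}+\B^{I_i}\big)(\xi+\nabla\psi_{i,\xi})\le V_i(\xi)+\delta .
$$
In each cube $x_0+\rho_{k,i}Q\subset U$, $x_0\in\rho_{k,i}\Z^n$, on which $u_{k,i+1}$ is affine with gradient $\xi$, add $\rho_{k,i}\psi_{i,\xi}((x-x_0)/\rho_{k,i})$. This defines $u_{k,i}$, whose gradient again takes values in a fixed finite set.

The $\rho$-neighborhood of the faces created at this step has measure $O(\rho/\rho_{k,i})$. By induction,
\begin{equation}\label{afin}
|\{x\in U\colon u_{k,i}\text{ is not affine on }B_{\rho_k}(x)\}|\to0\qquad\text{whenever }\rho_k\ll\rho_{k,i}.
\end{equation}
In particular, at each step the modified cubes cover $U$ up to measure $o(1)$. Hence
$$
\int_U\big(V_{i-1}+\B^{I_i}\big)(\nabla u_{k,i})\le\int_UV_i(\nabla u_{k,i+1})+\delta|U|+o(1).
$$
Summing over $i$,
\begin{equation}\label{suma}
\int_UW(\nabla u_{k,0})+\sum_{i=1}^N\int_U\B^{I_i}(\nabla u_{k,i})\le\int_UV_P(\nabla u)+(N+1)\delta|U|+o(1).
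\end{equation}
Let $t\in I_i$. We have $\|u_{k,0}-u_{k,i}\|_\infty\le C\rho_{k,i-1}\ll r_k(t)$. With \eqref{afin} this shows that $D_{r_k(t)\omega}u_{k,0}-\nabla u_{k,i}\,\omega\to0$ in measure on $U$. These functions are uniformly bounded. Dominated convergence and Lemma \ref{lema.prom} give
\begin{equation}\label{grandes}
\E_k(u_{k,0};U,(\theta_k,1))=\sum_{i=1}^N\int_U\B^{I_i}(\nabla u_{k,i})+o(1).
\end{equation}

\emph{Step 2: correctors.} Choose $L$ and a grid satisfying \eqref{grid}, with $M=\sup_k\|\nabla u_{k,0}\|_\infty$. Consider the cubes $T\subset U$ on whose $\ve_k$-neighborhood $u_{k,0}$ is affine. By \eqref{afin} they cover $U$ up to measure $o(1)$. In such a cube, where the gradient is $\xi$, add $\ve_k\phi(\cdot/\ve_k)$. Here $\phi$ attains $W_k^L(j_T,\xi)$ up to $\delta$ and is no worse than $\phi=0$. Call the result $u_k$.

Each corrector is supported at distance at least $\ve_k$ from $\partial T$, so for $|h|<\ve_k$ it affects only the points of $T$. By \eqref{scal} and \eqref{grid},
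\begin{equation}\label{chicas}
\E_k(u_k;U,(0,\theta_k))\le\int_UW(\nabla u_{k,0})+(1+|U|)\delta+o(1).
\end{equation}
By \eqref{comp} and Lemma \ref{lema.moll}(2), $\|u_k-u_{k,0}\|_p\le CL\ve_k$ with $C$ independent of $k$. Thus $u_k\to u$, and by \eqref{tail}
$$
\int_{\{|h|>\ve_k\}}\|D_h(u_k-u_{k,0})\|_p^p\,d\nu_k\le CL^p(1-s_k)\to0 .
$$
So \eqref{grandes} holds with $u_k$ in place of $u_{k,0}$.

If $\kappa=0$, we take $\psi_{i,0}=0$, and $\phi=0$ for $\xi=0$. Then $\supp u_k\subset\supp u$. In all cases the increments $|h|>1$ contribute $o(1)$ by \eqref{tail}, so $\E_k(u_k)\le\E_k(u_k;U)+o(1)$. Combine \eqref{suma}, \eqref{grandes} and \eqref{chicas}, and take $\delta$ small.
\end{proof}

\subsection{Proofs of Theorem \ref{teo.main} and Corollary \ref{cor.main}}

\begin{proof}[Proof of Theorem \ref{teo.main}]
Let the $f_k$ be periodic. Then $W_k^L$ does not depend on $j$, and $\B_k^{L,I}$ depends neither on $j$ nor on $L$. By the Arzel\`a--Ascoli theorem, along a subsequence $W_k^L\to W^L$ for every $L$, and $\int_Q\A_k^{(0,t)}(y,\xi)\,dy$ converges locally uniformly in $(t,\xi)$. This gives (C2). Filling $Q_{L'}$ with integer translates of $Q_L$ and of a competitor shows that
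$$
W^{L'}(\xi)\le W^L(\xi)+C(1+|\xi|^p)L/L' .
$$
Hence $W^L\to\inf_LW^L$ as $L\to\infty$, which gives (C1).

(1) and (2). Let $\|u_k\|_p+\E_k(u_k)$ be bounded; in (2) we first pass to a subsequence realizing the lower limit. Take $U\Subset\Omega$ open with $|\partial U|=0$, and $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline U$. For small $|h|$ we use
$$
D_h(\chi u_k)(x)=\chi(x)D_hu_k(x)+u_k(x+h)D_h\chi(x),
$$
and for the other $h$ we use \eqref{tail}. This shows that $N_k(\chi u_k)$ is bounded and that $\E_k(\chi u_k;U)\le\E_k(u_k)+o(1)$. By Lemma \ref{lema.moll}, $\{u_k\}$ is precompact in $L^p_{\rm loc}(\Omega)$, with limit points in $W^{1,p}_{\rm loc}(\Omega)$.

Suppose that $u_k\to u$ in $L^p_{\rm loc}(\Omega)$. Apply Lemma \ref{lema.trunc} to $\chi u_k$, and then Proposition \ref{prop.macro}. Since $V\ge0$, and $\nabla w=\nabla u$ a.e.\ on $U\cap\{w=u\}$,
$$
\lim_k\E_k(u_k)+\eta\ge\int_UV(\nabla w)\,dx\ge\int_{U\cap\{w=u\}}V(\nabla u)\,dx,\qquad|U\cap\{w\ne u\}|\le\eta ,
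$$
along any subsequence for which the limit exists. Let $\eta\to0$ and then $U\uparrow\Omega$. We obtain the inequality in (2), and $u\in W^{1,p}(\Omega)$ by \eqref{growth} and Fatou's lemma.

(3) Piecewise affine functions with compact support in $\R^n$ are dense in $W^{1,p}(\Omega)$. Those supported in a bounded Lipschitz open set approximate every $u\in W^{1,p}(\R^n)$ which vanishes outside it. By \eqref{growth}, $\E$ is continuous on $W^{1,p}(\Omega)$. So (3) follows from Proposition \ref{prop.rec} by a diagonal argument.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
(i) Let $G\ge0$ be quasiconvex, let $a,b>0$, and put $H=\QQ(G+(a+b)\B)$. The function $\frac a{a+b}H+\frac b{a+b}G$ is quasiconvex and lies below $G+a\B$. Therefore
$$
\QQ(G+a\B)+b\B\ge\frac a{a+b}H+\frac b{a+b}\big(G+(a+b)\B\big)\ge H .
$$
Hence $\QQ(\QQ(G+a\B)+b\B)\ge H$, and the opposite inequality is clear. So $V_P$ does not depend on $P$, and the trivial partition gives the formula.

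(ii) We claim that, for all $p\ge1$,
\begin{equation}\label{unacelda}
W_k(\xi)\le W_k^L(\xi)\le W_k(\xi)+C(1+|\xi|^p)/L .
\end{equation}
For the first inequality, extend a competitor $L$-periodically, average its integer translates and use convexity. For the second, take an almost minimizer $w$ in \eqref{Fk} with zero mean. By coercivity and Lemma \ref{lema.moll}(2), $\|w\|_p^p+N_k(w)\le C(1+|\xi|^p)$. Test $W_k^L$ with $\chi w$, where $\chi\in C_c^\infty(Q_L')$ equals $1$ on $(2,L-2)^n$ and $|\nabla\chi|\le C$. The cut-off affects $O(L^{n-1})$ unit cubes, each with energy at most $C(1+|\xi|^p)$. This proves \eqref{unacelda}.

Along any subsequence satisfying (C1) and (C2) we thus have $W=\lim_kW_k$. The densities $W$ and $\B^I$ are convex, so $V=W+\B^{(\theta,1)}=\lim_kF_k$. Every subsequence contains such a subsequence, and the first assertion follows. The converse holds because, for bounded $\Omega$, the $\Gamma$-limit determines $V$ through its values on affine functions.
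\end{proof}

\section{Identification of the limit}\label{sec.ident}

\subsection{Integrands with a profile}
Consider a probability space with an ergodic measure-preserving action $(\tau_j)_{j\in\Z^n}$. A random function of $y\in\R^n$ is \emph{stationary} if translating $y$ by $j$ amounts to composing with $\tau_j$. On a one-point space this means periodicity.

Let $p>1$, and let $\A(y,\xi)\ge0$ be a stationary Carath\'eodory density with bounds as in \eqref{H}. By the homogenization theorems of \cite{Muller,DMM,MM}, the limit
$$
\A^*(\xi)=\lim_{L\to\infty}\frac1{L^n}\inf_{\phi\in W^{1,p}_0(Q_L)}\int_{Q_L}\A(y,\xi+\nabla\phi)\,dy
$$
exists almost surely, and it is deterministic and quasiconvex. For periodic convex $\A$ it equals $\min\{\int_Q\A(y,\xi+\nabla w)\colon w\in W^{1,p}_{\rm per}(Q)\}$. We write $\bar\A(\xi)=\mathbb E\int_Q\A(y,\xi)\,dy$.

\begin{thm}\label{teo.perfil}
Let $1<p<\infty$. Let the $f_k$ be jointly measurable and stationary, and assume \eqref{H}, with deterministic constants, and \eqref{theta}. Suppose that there are stationary densities $\A$, $\A_\infty$ as above such that almost surely, for all $\xi$ and all intervals $I$,
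\begin{align*}
\A_k^I(\cdot,\xi)&\to|I|\,\A(\cdot,\xi)&&\text{strongly in }L^1_{\rm loc}(\R^n),\text{ if }I\subset(0,\theta),\\
\A_k^I(\cdot,\xi)&\rightharpoonup|I|\,\A_\infty(\cdot,\xi)&&\text{weakly in }L^1_{\rm loc}(\R^n),\text{ if }I\subset(\theta,1).
\end{align*}
Then almost surely the conclusions of Theorem \ref{teo.main} hold with
$$
V=\QQ\big(\theta\,\A^*+(1-\theta)\,\bar\A_\infty\big).
$$
\end{thm}

For instance, let $f_k=f$, and suppose that almost surely $f(y,r\omega,z)\to a(y,\omega,z)$ in $L^1_{\rm loc}(\R^n\times\Sn)$ as $r\to0$, for each $z$. Then the hypothesis holds with $\A=\A_\infty=\frac1p\int_{\Sn}a(y,\omega,\xi\omega)\,d\Hn$, and we obtain \eqref{intro.Q}.

\begin{proof}
By Corollary \ref{cor.main}(i) it suffices to prove (C1) with $W=\theta\A^*$ and (C2) with $\B^I=|I|\bar\A_\infty$. By equicontinuity we need only countably many $\xi$ and $I$. If $\theta=0$, (C1) is trivial. So let $\theta>0$ and fix $\xi$.

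\emph{Step 1: one cell.} By \eqref{scal} and equicontinuity in $\xi$, we have $\sup_{|\xi'|\le M}\big|\tA_k^I(\cdot,\xi')-|I|\A(\cdot,\xi')\big|\to0$ in $L^1_{\rm loc}$ for all $M$ and $I\subset(0,1)$. Let
$$
\mu_L=\frac1{L^n}\inf_{\phi\in W^{1,p}_0(Q_L')}\int_{Q_L'}\A(y,\xi+\nabla\phi)\,dy .
$$
For $\phi\in C_c^\infty(Q_L')$, Taylor's formula gives $\tE_k(\ell_\xi+\phi;Q_L)\to\int_{Q_L}\A(y,\xi+\nabla\phi)$. Hence $\limsup_kW_k^L(0,\xi)\le\theta\mu_L+C/L$.

For the opposite bound, take a subsequence realizing the lower limit, and almost minimizers $\phi_k$. By \eqref{comp} and Lemma \ref{lema.moll}, we may assume that $\phi_k\to\phi\in W^{1,p}_0(Q_L')$ in $L^p$. Let $w_k\to w$ be given by Lemma \ref{lema.trunc}. Apply Lemma \ref{lema.band} to $\tE_k$, with $t_0=0$ and $t_N<1$. Each sequence $w_k^{r_k(t_i)}$, $i\ge1$, is equi-Lipschitz and tends to $w$. So lower semicontinuity yields
$$
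\liminf_k\tE_k(\ell_\xi+w_k;Q_L)\ge t_N\int_{Q_L}\QQ\A(y,\xi+\nabla w)\,dy-C|P|^{1/2}.
$$
Let $|P|\to0$ and $t_N\to1$, and then $\eta\to0$ as in the proof of Theorem \ref{teo.main}. By the relaxation theorem,
$$
\liminf_kW_k^L(0,\xi)\ge\frac\theta{L^n}\int_{Q_L'}\QQ\A(y,\xi+\nabla\phi)\,dy\ge\theta\mu_L .
$$

\emph{Step 2: convergence in mean.} Let $Z_l^L=\sup_{k\ge l}|W_k^L(0,\xi)-\theta\A^*(\xi)|$. This random variable is bounded, and it is measurable because the infima may be restricted to countable sets. Since $W_k^L(j,\xi)=W_k^L(0,\xi)\circ\tau_j$, the ergodic theorem gives, almost surely,
$$
\limsup_k\ \ve_k^n\sum_{|j|\le R/\ve_k}|W_k^L(j,\xi)-\theta\A^*(\xi)|\le|B_R|\,\mathbb EZ_l^L .
$$
By Step 1, $\lim_l\mathbb EZ_l^L\le\mathbb E|\mu_L-\A^*(\xi)|+C/L$, which tends to $0$ as $L\to\infty$. This proves (C1).

The same argument proves (C2), for every $\theta<1$. Indeed, $\B_k^{L,I}(0,\xi)\to|I|L^{-n}\int_{Q_L}\A_\infty(y,\xi)\,dy$, and by the ergodic theorem this tends to $|I|\bar\A_\infty(\xi)$ as $L\to\infty$.
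\end{proof}

\subsection{The sharp condition for kernels}
Let $d=1$. A \emph{kernel} is a measurable function $m(y,h)$, periodic in $y$, with $0<m_-\le m\le m_+$. We take $f_k=m(y,h)|z|^p$ and set
\begin{align*}
\mathcal M_s(y,\xi)&=\int_{B_1}m(y,h)|\xi\cdot\omega|^p\,d\nu_s(h),\\
\CC_s(\xi)&=\inf_{w\in W^{1,p}_{\rm per}(Q)}\int_Q\int_{B_1}m(y,h)|D_h(\ell_\xi+w)|^p\,d\nu_s\,dy .
\end{align*}
These are the energy density of an affine function and the cell problem, both for $\ve=1$. Corollary \ref{cor.main}(ii) gives the joint limit for every kernel. To state \eqref{intro.comb} we need a density $\A$, and we define it by
\begin{equation}\label{K0}\tag{$K_0$}
\mathcal M_s(\cdot,\xi)\rightharpoonup\A(\cdot,\xi)\quad\text{weakly in }L^1(Q)\text{ as }s\uparrow1,\text{ for every }\xi .
\end{equation}

\begin{thm}\label{teo.iff}
Let $1<p<\infty$ and let $m$ be a kernel satisfying \eqref{K0}. The following are equivalent:
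\begin{enumerate}
\item[(a)] for every $\Omega$ and all sequences satisfying \eqref{theta}, the conclusions of Theorem \ref{teo.main} hold with $V=\theta\A^*+(1-\theta)\bar\A$;
\item[(b)] for $\Omega=Q$, every $s_k\to1$ and $\ve_k=1-s_k$, the energies $\E_k$ $\Gamma$-converge to $\int_Q\A^*(\nabla u)\,dx$;
\item[(c)] $\CC_s\to\A^*$ pointwise as $s\uparrow1$.
\end{enumerate}
They hold if the convergence in \eqref{K0} is strong, and in particular under \eqref{K}. They also hold if the energies with $\ve=1$ and $\Omega=Q$ $\Gamma$-converge in $L^p(Q)$ to $\int_Q\A(x,\nabla u)\,dx$.
\end{thm}

\begin{proof}
\emph{Step 1: from $B_1$ to each band.} Given $s_k\to1$ and an integer $j\ge0$, define $s_k^j$ by $1-s_k^j=(j+1)(1-s_k)$. Then
\begin{equation}\label{mom}
d\nu_{s_k^j}=(j+1)\,t^j\,d\nu_k,\qquad t=|h|^{p(1-s_k)} .
\end{equation}
So \eqref{K0} gives
$$
\int_{B_1}g(t)\,m(\cdot,h)|\xi\cdot\omega|^p\,d\nu_k\rightharpoonup\A(\cdot,\xi)\int_0^1g\,dt
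$$
for every polynomial $g$. The left-hand side is bounded by $C|\xi|^p\|g\|_1$, so this extends to all $g\in L^1(0,1)$. In particular $\A_k^I\rightharpoonup|I|\A$ for every interval $I\subset(0,1)$.

If the convergence in \eqref{K0} is strong, so is this one, and Theorem \ref{teo.perfil} gives (a). Under \eqref{K} the convergence is strong, by dominated convergence in $t$.

In general, put
$$
\Phi_k(v;g)=\int_Q\int_{B_1}g(t)\,m(y,h)|D_hv|^p\,d\nu_k\,dy .
$$
For $v\in\ell_\xi+W^{1,p}_{\rm per}(Q)$ we have
\begin{equation}\label{punt}
\Phi_k(v;g)\to\int_0^1g\,dt\int_Q\A(y,\nabla v)\,dy .
\end{equation}
This follows from Taylor's formula for smooth $v$, and then by density. If $\theta>0$, then in the same way $\tE_k(v;Q)\to\int_Q\A(y,\nabla v)$. Hence $\limsup_k\CC_{s_k}\le\A^*$ and $\limsup_kW_k\le\theta\A^*$. Also $F_k-W_k\to(1-\theta)\bar\A$. By Corollary \ref{cor.main}(ii), (a) and (b) therefore amount to $\liminf_kW_k\ge\theta\A^*$ along the respective sequences.

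\emph{Step 2: {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}.} For $\ve_k=1-s_k$ we have $\theta=1$, so (a) implies (b). Along such a sequence \eqref{scal} shows that $\tA_k^I-\A_k^I\to0$, uniformly for bounded $\xi$. Lemma \ref{lema.band}, with $|P|\to0$, then gives
$$
\tE_k(\ell_\xi+w_k;Q)-\Phi_k(\ell_\xi+w_k;1)\to0
$$
for equi-Lipschitz periodic $w_k$. Apply this to the truncations (Lemmas \ref{lema.moll} and \ref{lema.trunc}) of almost minimizers for $\CC_{s_k}(\xi)$ with zero mean. We get $\liminf_k\CC_{s_k}\ge\liminf_kW_k$, and so (b) implies (c).

\emph{Step 3: {\rm(c)} gives a lower bound in each band.} We claim that, for every interval $I\subset(0,1)$ and all equi-Lipschitz periodic $\psi_k$,
\begin{equation}\label{banda}
\liminf_k\Phi_k(\ell_\xi+\psi_k;\mathbf 1_I)\ge|I|\,\A^*(\xi).
\end{equation}
Let $v=\ell_\xi+w_\xi$ solve the periodic cell problem for $\A^*(\xi)$, and let
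$$
\Lambda_k(g)=p\int_Q\int_{B_1}g(t)\,m\,|D_hv|^{p-2}D_hv\ D_h(\psi_k-w_\xi)\,d\nu_k\,dy .
$$
H\"older's inequality in $y$ gives $|\Lambda_k(g)|\le C\|g\|_1$. Take $g=(j+1)t^j$ and $|\tau|\le1$. By \eqref{mom},
$$
\CC_{s_k^j}(\xi)\le\Phi_k\big(v+\tau(\psi_k-w_\xi);g\big)\le\Phi_k(v;g)+\tau\Lambda_k(g)+C|\tau|^{\min\{p,2\}} .
$$
By (c) and \eqref{punt}, both $\CC_{s_k^j}(\xi)$ and $\Phi_k(v;g)$ tend to $\A^*(\xi)$. Letting $k\to\infty$ and then $\tau\to0^\pm$, we find $\Lambda_k(g)\to0$. By density this holds for all $g\in L^1(0,1)$. Convexity gives $\Phi_k(\ell_\xi+\psi_k;\mathbf 1_I)\ge\Phi_k(v;\mathbf 1_I)+\Lambda_k(\mathbf 1_I)$, and \eqref{banda} follows from \eqref{punt}.

\emph{Step 4: {\rm(c)}$\Rightarrow${\rm(a)}.} We may assume $\theta>0$. By Lemmas \ref{lema.moll} and \ref{lema.trunc} it suffices to show that $\liminf_k\tE_k(\ell_\xi+w_k;Q)\ge\A^*(\xi)$ for equi-Lipschitz periodic $w_k$. Let $P$ be a partition of $[0,1]$, fix $i\ge1$ and put $\psi_k=w_k^{r_k(t_i)}$. For $t\in\theta I_i$ and $h=r_k(t)\omega$ we have
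$$
|D_h\psi_k-\nabla\psi_k\cdot\omega|\le Cr_k(t)/r_k(t_i)\to0 .
$$
So, by \eqref{scal} and \eqref{banda},
$$
\int_Q\tA_k^{I_i}(y,\xi+\nabla\psi_k)\,dy=\theta^{-1}\Phi_k(\ell_\xi+\psi_k;\mathbf 1_{\theta I_i})+o(1)\ge|I_i|\,\A^*(\xi)-o(1).
$$
Sum over $i$, use Lemma \ref{lema.band} and let $|P|\to0$.

Finally, assume the $\Gamma$-convergence for $\ve=1$. Almost minimizers for $\CC_{s_k}(\xi)$ with zero mean converge in $L^p(Q)$, along a subsequence, to some $w\in W^{1,p}_{\rm per}(Q)$. Their cell energy is at least their energy on $\Omega=Q$ minus $o(1)$. Hence $\liminf_k\CC_{s_k}(\xi)\ge\int_Q\A(y,\xi+\nabla w)\ge\A^*(\xi)$, and (c) holds.
\end{proof}

\subsection{The case $p=1$}

\begin{thm}\label{teo.uno}
Let $p=d=1$ and $f_k=m_k(y,h)|z|$, where the $m_k$ are kernels with common bounds, and assume \eqref{theta}. Suppose that $F_k\to V$ pointwise, as is always the case along a subsequence. Then $\E_k$ $\Gamma$-converges in $L^1(\Omega)$ to
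$$
\int_\Omega V\Big(\frac{dDu}{d|Du|}\Big)\,d|Du|\quad\text{if }u\in BV(\Omega),\qquad+\infty\quad\text{otherwise}.
$$
If $m_k=m$ and $m(y,r\omega)\to a(y,\omega)$ uniformly as $r\to0$, with $a$ continuous, then $V=\theta\A^*+(1-\theta)\bar\A$. Here $\A(y,\xi)=\int_{\Sn}a(y,\omega)|\xi\cdot\omega|\,d\Hn$ and $\A^*(\xi)=\inf\{\int_Q\A(y,\xi+\nabla w)\colon w\in W^{1,1}_{\rm per}(Q)\}$.
\end{thm}

\begin{proof}
The proof of (C1) and (C2) for periodic integrands, the identification of \eqref{V} with $\lim_kF_k$ through \eqref{unacelda}, and Proposition \ref{prop.rec} did not use $p>1$. They give the upper bound on $W^{1,1}(\Omega)$. Since $V$ is a norm, the bound extends to $BV(\Omega)$ by strict approximation and Reshetnyak's continuity theorem \cite[Theorems 2.39 and 3.9]{AFP}.

\emph{Step 1: a calibration.} Fix $\xi$ and let
$$
F_k'(\xi)=\inf_w\int_Q\int_{B_1}m_k(y,h)\,\big|\xi\cdot\omega+D_{h/\ve_k}w(y)\big|\,d\nu_k\,dy ,
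$$
over periodic $w$ of class $W^{s_k,1}$. Let $w$ have zero mean and be no worse than $0$. The increments $|h|<\ve_k$ contribute $\theta_k\tE_k(\ell_\xi+w;Q)$, which is at least $W_k(\xi)$ because smooth functions are dense in $W^{s_k,1}$. By Lemma \ref{lema.moll}(2), $\theta_k\|w\|_1\le C\theta_kN_k(w)\le C|\xi|$. So \eqref{tail} gives
$$
\int_{\{|h|>\ve_k\}}\|D_{h/\ve_k}w\|_1\,d\nu_k\le C(1-s_k)\theta_k\|w\|_1\le C(1-s_k)|\xi| .
$$
Therefore $F_k'(\xi)\ge F_k(\xi)-o(1)$.

The number $F_k'(\xi)$ is the distance from a point to a subspace of a weighted $L^1$ space. By the Hahn--Banach theorem there is $\sigma_k(y,h)$, periodic in $y$, with $|\sigma_k|\le m_k$, such that
$$
\int_Q\int_{B_1}\sigma_k\,D_{h/\ve_k}w\,d\nu_k\,dy=0\ \text{ for all }w,\qquad b_k\cdot\xi=F_k'(\xi),\quad b_k:=\int_Q\int_{B_1}\sigma_k\,\omega\,d\nu_k\,dy .
$$
Taking $w(y)=\sum_{j\in\Z^n}v(\ve_k(y+j))$, we get
\begin{equation}\label{div}
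\int_{\R^n}\int_{B_1}\sigma_k\Big(\frac x{\ve_k},h\Big)D_hv(x)\,d\nu_k\,dx=0
\end{equation}
for all $v\in W^{s_k,1}(\R^n)$ with compact support. Along a subsequence $b_k\to b_\xi$, with $|b_\xi|\le C$ independently of $\xi$, and $b_\xi\cdot\xi\ge V(\xi)$.

\emph{Step 2: the lower bound.} Let $u_k\to u$ in $L^1(\Omega)$ with bounded energy. By Lemma \ref{lema.moll}, $u\in BV_{\rm loc}(\Omega)$. Along a subsequence realizing the lower limit, the energy densities in $x$ converge weakly-$*$ to a measure $\mu$ on $\Omega$, with $\mu(\Omega)\le\lim_k\E_k(u_k)$.

Let $0\le\psi\in C_c^\infty(\Omega)$. As in the proof of Theorem \ref{teo.main}, we may cut off $u_k$ outside a neighborhood of $\supp\psi$ and restrict to $|h|<1$. Use $m_k|D_hu_k|\ge\sigma_kD_hu_k$, the identity $\psi D_hu_k=D_h(\psi u_k)-u_k(\cdot+h)D_h\psi$, and \eqref{div}. We obtain
$$
\int\psi\,d\mu\ge-\lim_k\int_{\R^n}\int_{B_1}\sigma_k\Big(\frac x{\ve_k},h\Big)u_k(x+h)D_h\psi(x)\,d\nu_k\,dx=-\int u\,b_\xi\cdot\nabla\psi\,dx .
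$$
To compute the limit we used two facts. Since $\nu_k$ concentrates at $0$, the product $u_k(x+h)D_h\psi(x)$ may be replaced by $u\nabla\psi\cdot\omega$. And the bounded $\ve_k$-periodic functions $\int_{B_1}\sigma_k(\cdot/\ve_k,h)\,\omega\,d\nu_k$ converge weakly-$*$ to $b_\xi$.

Thus $\mu\ge b_\xi\cdot Du$. By a diagonal argument this holds for all $\xi$ in a countable dense set. The supremum of $b_\xi\cdot\zeta$ over this set is at least $V(\zeta)$ for every $\zeta$. Hence $\mu\ge V(dDu/d|Du|)\,|Du|$, which is the lower bound.

\emph{Step 3: continuous profiles.} Clearly $F_k-W_k\to(1-\theta)\bar\A$. In $W_k$ we may replace $m(y,\ve_kh)$ by $a(y,\omega)$, with error $o(1)$. Smooth test functions give $\limsup_kW_k\le\theta\A^*$.

Conversely, almost minimizers with zero mean are bounded in $L^1$. Mollify them at a fixed scale $\delta$. By Jensen's inequality and the uniform continuity of $a$, this multiplies their energy by at most a factor which tends to $1$ as $\delta\to0$. The mollified functions $w_k$ are bounded in $C^2$, so $\tE_k(\ell_\xi+w_k;Q)=\int_Q\A(y,\xi+\nabla w_k)+o(1)\ge\A^*(\xi)-o(1)$. Hence $W_k\to\theta\A^*$.
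\end{proof}

\subsection{Examples}

\begin{exam}[Coefficients oscillating in both variables]\label{ej.dos}
Let $p>1$ and $d=1$. Let $b(y,y')$ be measurable, periodic in each variable and between two positive constants, with mean $\bar b$. The coefficient $b(\frac x{\ve_k},\frac{x+h}{\ve_k})$ corresponds to $f_k=b(y,y+h/\ve_k)|z|^p$. Here $W_k=\theta_k\CC_{s_k}$, where $\CC_s$ is the cell problem of the kernel $m(y,h)=b(y,y+h)$.

The function $h\mapsto\int_Qm(y,h)\,dy$ is periodic with mean $\bar b$. Apply the Riemann--Lebesgue lemma on the dyadic annuli of radius $r\gg\ve_k$, and recall that each dyadic annulus in $B_1$ has $\nu_k$-measure $O(1-s_k)$. This gives
$$
F_k(\xi)=\theta\,\CC_{s_k}(\xi)+(1-\theta)\,\bar b\,\frac{K_{n,p}}p|\xi|^p+o(1),\qquad K_{n,p}=\int_{\Sn}|\omega_1|^pd\Hn .
$$
By Corollary \ref{cor.main}(ii) this determines the limit for every measurable $b$.

Suppose that $b$ is continuous, or that $b=G(c(y),c(y'))$ with $G$ continuous and $c$ bounded, periodic and measurable. Then $m$ satisfies \eqref{K}; see \cite[Example 3.5]{FBS} for the second case. By Theorem \ref{teo.iff}, $\CC_s$ tends to the homogenization of $\frac1pK_{n,p}\,b(y,y)|\xi|^p$. For $p=2$ and continuous $b$ this is the theorem of \cite{BMS}.
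\end{exam}

\begin{exam}[No convex combination without convexity]\label{ej.noconv}
Let $n=d=1$, $p=2$, and let $\Omega$ be a bounded interval. Let $f$ be periodic in $y$, equal to $(|z|-1)^2$ for $0<y<\frac12$ and to $z^2/3$ for $\frac12<y<1$. Theorem \ref{teo.perfil} applies with $\A=\A_\infty=f$. We have
\begin{align*}
\A^*(\xi)&=\min_{a+b=2\xi}\Big\{\frac12(|a|-1)_+^2+\frac{b^2}6\Big\}=\frac12\Big(|\xi|-\frac12\Big)_+^2,\\
\bar\A(\xi)&=\frac23\Big(|\xi|-\frac34\Big)^2+\frac18 .
\end{align*}
The limit density $V^\theta$ is the convex envelope of the even function $\theta\A^*+(1-\theta)\bar\A$. So $V^\theta(0)$ is the minimum of that function:
$$
V^\theta(0)=\frac{1-\theta}{2(4-\theta)} .
$$
For $0<\theta<1$ this is strictly larger than $\theta V^1(0)+(1-\theta)V^0(0)=\frac{1-\theta}8$. It is strictly smaller than $\theta\A^*(0)+(1-\theta)\bar\A(0)=\frac{1-\theta}2$.
\end{exam}

\begin{exam}[Condition \eqref{K0} alone is not enough]
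Let $n=1$ and $p>1$. Let $c$ be continuous, positive, periodic and nonconstant, with mean $\bar c$. Put $\delta_j=2^{-(j!)^2}$ for $j\ge1$. Let $m(y,h)=c(y/\delta_j)$ for $\delta_{j+1}<|h|\le\delta_j$, and $m=\bar c$ for $|h|>\delta_1$. Then \eqref{K0} holds with $\A=\A^*=\frac2p\bar c|\xi|^p$.

Take $1-s_k=1/((k+1)(k!)^2)$. Then $\delta_{k+1}\ll r_k(t)\ll\delta_k$ for every $t\in(0,1)$. Testing with $\delta_kw(y/\delta_k)$, for $w$ smooth and periodic, gives
$$
\limsup_k\CC_{s_k}(1)\le\frac2p\inf_w\int_0^1c\,|1+w'|^p\,dy<\A^*(1).
$$
So (c) fails in Theorem \ref{teo.iff}, and with it formula \eqref{intro.comb}.
\end{exam}

\begin{exam}[Failure for $p=1$]\label{ej.uno}
Let $n=p=1$. Let $c$ be periodic, with $c=1$ on $[0,\frac12)$ and $c=2$ on $[\frac12,1)$. Set $m(y,h)=c(y)$ for $h>0$ and $m(y,h)=3-c(y)$ for $h<0$. Then \eqref{H3} holds with $C_0=0$, and $\A=\A^*=\bar\A=3|\xi|$.

Since $m\ge1$, Jensen's inequality gives $W_k\ge2\theta_k|\xi|$. Now take $w$ such that $\ell_\xi+w$ is a step function with jumps $\xi$ at the points of $\frac12+\Z$. This $w$ is of class $W^{s_k,1}$, so it can be used as a competitor. For $|h|<\frac12$, every pair $(y,y+h)$ which straddles a jump has $m(y,h)=1$. Hence $W_k\to2\theta|\xi|$. By Theorem \ref{teo.uno} the limit is $(3-\theta)|Du|(\Omega)$, whereas \eqref{intro.comb} would give $3|Du|(\Omega)$.
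\end{exam}

\section{Further comments}\label{sec.com}

\begin{itemize}
\item \emph{Structure in $y$.} For periodic integrands, (C1) and (C2) cost only the extraction of a subsequence. Without periodicity they are true hypotheses, which we have verified only in the setting of Theorem \ref{teo.perfil}. They say that $\ve_k$ is the length beyond which the medium looks homogeneous. We do not treat arbitrary sequences of nonperiodic integrands.
\item \emph{Linear growth.} The maximal function bound in Lemma \ref{lema.trunc} is the only point of the proof of the lower bound that fails for $p=1$, apart from the replacement of $W^{1,1}$ by $BV$. Example \ref{ej.uno} shows that the lemma cannot be extended to this case. Theorem \ref{teo.uno} covers scalar kernels; nonconvex integrands with linear growth remain open.
\item \emph{Rates.} The error in Lemma \ref{lema.band} is explicit. The scales in Lemma \ref{lema.trunc} and Proposition \ref{prop.micro} are found by a pigeonhole argument, and we obtain no rate of convergence.
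\end{itemize}

\end{document}
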